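\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title[2-Fano manifolds with high index]{2-Fano manifolds with high index and weighted complete intersections}
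\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify $n$-dimensional Fano manifolds with positive or nef second Chern character,
globally generated fundamental divisor, and index at least $\frac34n+10\sqrt n$ or at least
$\frac{27}{28}n+1$. All of them are weighted complete intersections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex Fano manifold of dimension $n$. Write $-K_X=i_XL$ with $L$ a line bundle
and the integer $i_X$ as large as possible. One calls $i_X$ the \emph{index}, $L$ the
\emph{fundamental divisor}, and $c=n+1-i_X$ the \emph{coindex} of $X$. Following de Jong and
Starr \cite{dJS} and Araujo and Castravet \cite{AC13}, the manifold $X$ is called
\emph{2-Fano} if $\ch_2(X)=\frac12c_1(X)^2-c_2(X)$ is positive on every nonzero pseudoeffective
$2$-cycle class, and \emph{weakly 2-Fano} if it is nef, that is, nonnegative on such classes.

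The 2-Fano manifolds with $i_X\geq n-2$ were determined in \cite{AC13}. Apart from a few
examples of dimension at most $10$, they are weighted complete intersections. The 2-Fano
homogeneous spaces of Picard number one were later listed in \cite{ABC}. The proof in
\cite{AC13} runs through the classification of Fano manifolds of coindex at most $3$, and there
is no such classification in higher coindex. In this paper we allow the coindex to grow
linearly with $n$, up to about $n/4$.

\begin{thm}\label{main}
Let $X$ be a Fano manifold of dimension $n\geq 3$ whose fundamental divisor is globally
generated. Suppose that
$$
i_X\ \geq\ \min\Big\{\tfrac34n+10\sqrt n,\ \ \tfrac{27}{28}n+1\Big\},
$$
and set $c=n+1-i_X$. Then $X$ is 2-Fano (respectively weakly 2-Fano) if and only if there are
positive integers $u_1,\dots,u_c$ such that:
\begin{itemize}
\item $X$ is a complete intersection of degrees $u_1+1,\dots,u_c+1$ in the weighted projective
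space $\PP(1^{n+1},u_1,\dots,u_c)$; and
\item $\sum_j(2u_j+1)\leq n$ (respectively $\sum_j(2u_j+1)\leq n+1$).
\end{itemize}
\end{thm}

The presentation in the theorem need not be minimal. For instance, cubic hypersurfaces
correspond to $u=(1,2)$, and double covers of $\PP^n$ branched along a quartic or a sextic to
$u=(2,3)$ and $u=(3,4,5)$. The second condition then reads $n\geq8$, $n\geq12$ and $n\geq 27$,
as in \cite{AC13}.

Base points can be allowed if the base locus is small.

\begin{thm}\label{basepoints}
Let $X$ be a weakly 2-Fano manifold of dimension $n$, coindex $c$ and fundamental divisor $L$.
Let $b$ and $m$ be positive integers such that $\dim\Bs|L|<b$ and $L^m$ is globally generated. If
$$
n\geq 28\big(c+b(m-1)\big)\qquad\text{and}\qquad 3n\geq 4bm^2,
$$
then $X$ is a weighted complete intersection.
\end{thm}

Together with the results of Floris \cite{Flo} and Liu \cite{Liu}, this settles the first index
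not covered by \cite{AC13} in an explicit range of dimensions, with no assumption on $L$.

\begin{cor}\label{n-3}
Let $X$ be a Fano manifold of dimension $n\geq616$ and index $i_X\geq n-3$. Then $X$ is 2-Fano
if and only if it is a complete intersection of degrees $d_1,\dots,d_r$ in some
$\PP(a_0,\dots,a_{n+r})$ with $\sum d_j^2<\sum a_j^2$.
\end{cor}

Some bound on the index is needed. The 2-Fano manifolds $G(2,5)$ and $OG_+(5,10)$ have index
$\frac34n+\frac12$ and are not weighted complete intersections. So the statement one would like
to have is the following.

\begin{question}
Is every 2-Fano manifold with $i_X>\frac34n+\frac12$ a weighted complete intersection?
\end{question}

Theorem~\ref{main} reaches the coefficient $\frac34$. We have not been able to remove the term
$10\sqrt n$, nor to treat arbitrary base loci. We do not claim that $\frac34$ is the best
coefficient for large $n$.

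Theorem~\ref{main} is related to Hartshorne's conjecture on complete intersections. For
submanifolds of projective space, cases of that conjecture were proved by Ran \cite{Ran} and
Ballico and Chiantini \cite{BC} in codimension two, by Bertram, Ein and Lazarsfeld \cite{BEL}
for equations of small degree, and by Ionescu and Russo \cite{IR} for quadratic equations. Here
$L$ need not be very ample, so $X$ is only given as a branched cover of $\PP^n$. As in
\cite{AC12} and \cite{IR}, we pass to the variety $H$ of lines through a general point. It is a
Fano submanifold of $\PP^{n-1}$ of codimension $c$. For double covers it was described by Hwang
and Kim \cite{HK}. The main new point is Proposition~\ref{slopes}: the ramification divisor of
the cover, together with the 2-Fano condition, bounds the slopes of the normal bundle of $H$ by a
multiple of $\sqrt n$. We deduce that the Chern roots of this bundle are integers, then that $H$
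is a complete intersection, and finally we reconstruct $X$ from the cone over $H$.

Section~\ref{sec:examples} contains examples. In Section~\ref{sec:lines} we describe the lines
through a general point of a branched cover, and in Section~\ref{sec:chern} we study the Chern
classes of the normal bundle of $H$. Section~\ref{sec:ci} gives two criteria for being a
complete intersection, one for $H$ and one for $X$. The results above are proved in
Section~\ref{sec:proofs}.

\medskip
\noindent{\bf Notation.} We work over $\CC$. We write $\PP(E)=\Proj(\Sym E)$ and
$R(X,L)=\bigoplus_{m\geq0}H^0(X,L^m)$. The hyperplane class of a subvariety of projective space
is denoted by $h$.

\section{First examples}\label{sec:examples}

\subsection{Weighted complete intersections}
We say that $X$ is a \emph{complete intersection of degrees $d_1,\dots,d_r$ in
$\PP(a_0,\dots,a_{n+r})$} if $R(X,L)$ is the quotient of a polynomial ring with generators of
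degrees $a_j$ by a regular sequence of forms of degrees $d_j$. The affine cone minus its vertex is
a $\CC^*$-bundle over $X$. Its normal bundle sequence gives
$\ch(X)=\sum e^{a_jL}-\sum e^{d_jL}-1$, and so
\begin{equation}\label{ch2wci}
\ch_2(X)=\tfrac12\Big(\sum a_j^2-\sum d_j^2\Big)L^2 .
\end{equation}
For degrees $u_j+1$ in $\PP(1^{n+1},u_1,\dots,u_c)$, the number in parentheses is
$n+1-\sum(2u_j+1)$.

\subsection{Cyclic covers}\label{covers}
Let $g_1,\dots,g_b\in H^0(X,L^m)$ define smooth divisors with normal crossings. The equations
$w_j^m=g_j$ define a connected manifold $\tilde X$ in the total space of $L^{\oplus b}$, finite
over $X$. Let $f:\tilde X\to X$ be the projection and $\tilde L=f^*L$. Then
$$
R(\tilde X,\tilde L)=R(X,L)[w_1,\dots,w_b]/(w_1^m-g_1,\dots,w_b^m-g_b),
$$
and the normal bundle sequence gives
\begin{equation}\label{chcover}
-K_{\tilde X}=\big(i_X-b(m-1)\big)\tilde L,\qquad
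\ch_2(\tilde X)=f^*\ch_2(X)-\tfrac{b(m^2-1)}2\tilde L^2 .
\end{equation}

\begin{example}
The tenfold $OG_+(5,10)$ has index $8$ and $\ch_2=2L^2$ (see \cite{AC13}). By \eqref{chcover},
its double cover branched along a smooth quadric section has index $7$ and
$\ch_2=\frac12\tilde L^2$. This is a 2-Fano manifold of index $n-3$ with globally generated
fundamental divisor. Its sixth Betti number is at least $b_6(OG_+(5,10))=2$, so it is not a
weighted complete intersection.
\end{example}

\section{Families of lines on branched covers}\label{sec:lines}

From here to the end of Section~\ref{sec:ci}, $X$ is a Fano manifold of dimension $n$ and
coindex $c\geq2$, with $n\geq4c+4$, and $L$ is globally generated. By \cite{Wis}, $X$ has Picard
number one. Set
$$
d=i_X-2=n-1-c .
$$
Fix sections $z_0,\dots,z_n$ of $L$ without common zeros. They define a finite morphism
$\varphi:X\to\PP^n$. A \emph{line} is an integral curve $\ell\subset X$ with $L\cdot\ell=1$. The
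morphism $\varphi$ maps it isomorphically onto a line of $\PP^n$.

Let $x\in X$ be a general point. In particular $\varphi$ is \'etale at $x$. Let $H$ be the Hilbert
scheme of lines through $x$. By Mori's theorem there is a rational curve through $x$ of
anticanonical degree at most $n+1<2i_X$, so $H\neq\emptyset$. Every line through $x$ is free
\cite[II.3.11]{Kol}, so $H$ is smooth and projective of pure dimension $d$. Let $\pi:U\to H$ and
$\ev:U\to X$ be the universal family and $\sigma\subset U$ the section contracted to $x$. Let
$\Lambda=\ev(U)$, with its reduced structure, and $\Lambda^\circ=\Lambda\setminus\{x\}$.

The lines of $\PP^n$ through $\varphi(x)$ form a space $\PP^{n-1}$, which we identify with the
space of tangent directions at $x$.

\begin{lemma}\label{lines}
\ 
\begin{enumerate}
\item The map $\ell\mapsto\varphi(\ell)$ embeds $H$ in $\PP^{n-1}$ as an irreducible
nondegenerate submanifold of codimension $c$.
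\item The morphism $\varphi$ maps $\Lambda$ isomorphically onto the cone over $H$ with vertex
$\varphi(x)$. Thus $\Lambda^\circ\cong U\setminus\sigma$ is the total space of $\cO_H(1)$, and
$L|_{\Lambda^\circ}=\pi^*\cO_H(1)$.
\item Set $V=N_{H/\PP^{n-1}}(-1)$ and $\cF=\Omega_{X/\PP^n}|_{\Lambda^\circ}$. Then $V$ is
globally generated, $N_{\Lambda^\circ/X}\cong\pi^*V$, and $\pi_*\cF\cong V^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The preimage of a line through $\varphi(x)$ is smooth at $x$, so the map is injective. For
each $\ell$, the homomorphism $N_{\ell/X}\to N_{\varphi(\ell)/\PP^n}=\cO(1)^{n-1}$ is injective.
It is therefore injective on sections vanishing at $x$, which says that the map is an immersion.
Since $2d\geq n-1$, any two components of $H$ meet, so $H$ is irreducible. On a Fano manifold of
Picard number one, a smooth variety of minimal rational tangents of dimension at least
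$\frac{n-1}2$ is nondegenerate \cite[Theorem~2.5]{Hwa}. This proves (1).

(2) By (1), $\varphi\circ\ev$ identifies $U$ with the blow-up of the cone at its vertex. So
$\varphi|_\Lambda$ is a bijection onto the cone and an isomorphism away from $x$. It is finite
and unramified at $x$, hence an isomorphism.

(3) The bundle $V$ is a quotient of $T_{\PP^{n-1}}(-1)|_H$, so it is globally generated. Let
$\cN$ and $\cN_0$ be the normal bundles of $U$ in $H\times X$ and in $H\times\PP^n$. Each
$N_{\ell/X}$ is a nef subsheaf of $\cO(1)^{n-1}$ of rank $n-1$ and degree $d$, and so it is
$\cO(1)^d\oplus\cO^c$. Since $T_H=\pi_*\cN(-\sigma)$, we get an exact sequence
\begin{equation}\label{relnormal}
0\to\pi^*T_H(\sigma)\to\cN\to\pi^*V'\to0
\end{equation}
with $V'$ locally free of rank $c$. Along $\sigma$ we have $\cN=\cN_0$, and the first map of
\eqref{relnormal} restricts to $T_H(-1)\to T_{\PP^{n-1}}(-1)|_H$. Hence $V'=V$. Away from
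$\sigma$, the cokernel in \eqref{relnormal} is $\ev^*T_X/T_U=N_{\Lambda^\circ/X}$.

Finally, there is an exact sequence
$$
0\to\cN_0^*\to\cN^*\to\ev^*\Omega_{X/\PP^n}\to0 ,
$$
whose last term vanishes near $\sigma$. The first term is $\cO(-1)^{n-1}$ on the fibers of $\pi$.
Therefore $\pi_*\cF\cong\pi_*\cN^*$, and this is $V^*$ by \eqref{relnormal}.
\end{proof}

Fix a flag $C=H_1\subset H_2\subset\dots\subset H_d=H$ of general linear sections, with
$\dim H_k=k$. We measure slopes of bundles on the curve $C$ in units of $\deg C$, so that
$\cO_C(1)$ has slope $1$. Let
$$
\mu=\mu_1\geq\mu_2\geq\dots\geq\mu_c\geq0
$$
be the Harder--Narasimhan slopes of $V|_C$, repeated according to rank.

\begin{lemma}\label{degree}
If $\ch_2(X)+\frac t2L^2$ is nef, then $\sum\mu_j\leq\frac12(d+2+t)$.
\end{lemma}

\begin{proof}
By \cite[Proposition~1.3 and Lemma~2.7]{AC12}, we have
$c_1(H)=\pi_*\ev^*\ch_2(X)+\frac d2h$ and $\pi_*\ev^*L^2=h$. By adjunction,
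$c_1(H)=(d+1)h-c_1(V)$. Hence
$$
c_1(V)=\tfrac12(d+2+t)h-\pi_*\ev^*\big(\ch_2(X)+\tfrac t2L^2\big).
$$
Now intersect with $C$ and use the projection formula.
\end{proof}

\section{Chern class computations}\label{sec:chern}

\subsection{Slopes}
Let $S\subset\Lambda^\circ$ be the preimage of $C$. This smooth surface is the total space of
$\cO_C(1)$. Let $D\subset X$ be the ramification divisor of $\varphi$, with its reduced
structure. Let $D^\circ\subset D$ be the dense open subset where $D$ is smooth and $\varphi|_D$
is unramified. At a point of $D^\circ$, the sheaf $\Omega_{X/\PP^n}$ is generated by the
differential of a local equation of $D$.

\begin{lemma}\label{conormal}
Let $\Gamma$ be an irreducible component of $D\cap S$, with its reduced structure. Suppose that
$\Gamma$ is the divisor of a section $P\in H^0(S,L^a)$. Then $(\cF\otimes L^a)|_\Gamma$ has a
global section which generates it at the generic point of $\Gamma$.
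\end{lemma}

\begin{proof}
Let $G$ be the space of triples $(\ell,x',y)$, where $\ell$ is a free line and $x'\neq y$ are
points of $\ell$. The morphism $y:G\to X$ is smooth \cite[II.3.5.4]{Kol}, and the fiber of
$x':G\to X$ over $x$ is $\Lambda^\circ$. Let $T\to X$ be a morphism from a normal variety, chosen
independently of $x$. Then the fiber product of $T$ with $y:G\to X$ is normal. As $x$ is general,
$T\times_X\Lambda^\circ$ is empty or normal of pure dimension $\dim T-c$. By Bertini's theorem,
$T\times_XS$ is empty or normal of pure dimension $\dim T-(n-2)$.

Apply this to the normalization $D^\nu$ of $D$ and to the normalizations of the components of
$D\setminus D^\circ$. We find that $(D\setminus D^\circ)\cap S$ is finite and that
$D^\nu\times_XS$ is a smooth curve. So $D\cap S$ is reduced, $D^\circ$ meets $S$ transversally,
and $D^\nu\times_XS$ is the normalization of $D\cap S$. Consequently, at any point
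$p\in D\cap S$, intersecting with $S$ gives a bijection from the analytic branches of $D$ to those
of $D\cap S$: both sets correspond to the points of $D^\nu$ over $p$.

On $\Gamma\cap D^\circ$ there is a unique section $\omega$ of $(\Omega_X\otimes L^a)|_\Gamma$
which is conormal to $D$ and restricts to $dP$ on the tangent spaces of $S$. Its image in
$(\cF\otimes L^a)|_\Gamma$ is a generator there. It remains to extend $\omega$ to each point
$p\in\Gamma$. Trivialize $L$ near $p$. Let $f$ be a reduced analytic equation of the union of the
branches of $D$ at $p$ that correspond to branches of $\Gamma$. Then $f|_S$ is a unit times $P$.
After multiplying $f$ by a unit we have $f|_S=P$, and then $df|_\Gamma$ extends $\omega$. A
rational section which is holomorphic is regular, so we are done.
\end{proof}

The first step of the next proof is the usual argument with gaps between slopes for Higgs
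bundles (see \cite{Nit}).

\begin{prop}\label{slopes}
We have $\mu\leq2c-1$ and $\frac38\mu^2\leq\sum\mu_j$.
\end{prop}

\begin{proof}
Since $\Lambda^\circ\to H$ is affine, Lemma~\ref{lines} gives $\pi_*(\cF|_S)=V^*|_C$.
Multiplication by the tautological section $s\in H^0(S,L)$ defines a homomorphism
$\theta:V^*|_C\to V^*|_C(1)$.

Let $k$ be the smallest index such that $k=c$ or $\mu_k-\mu_{k+1}>1$. The Harder--Narasimhan
filtration gives an exact sequence
$$
0\to B'\to V^*|_C\to B\to0 ,
$$
where $B$ has slopes $-\mu_1,\dots,-\mu_k$ and $B'$ has the remaining ones. Every slope of $B'$
exceeds every slope of $B(1)$, so $\theta$ preserves $B'$. Hence $B=\pi_*\cG$ for a quotient
$\cG$ of $\cF|_S$.

Let $\chi(s)$ be the minimal polynomial of $\theta$ on $B$ over the function field of $C$, and let
$P(s)$ be a monic irreducible factor of it. Then $\deg\chi\leq k$. The polynomials $\chi$, $P$ and
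$\chi/P$ are monic factors of the characteristic polynomial. Since $C$ is normal, each of them
defines a regular section on $S$ of the power of $L$ given by its degree. The divisor $\Gamma$ of
$P$ is an integral curve contained in the support of $\cG$. So it is a component of $D\cap S$.

Multiplication by $\chi/P$ induces a homomorphism
$$
(\cG\otimes L^{\deg P})|_\Gamma\to\cG\otimes L^{\deg\chi},
$$
which is nonzero at the generic point of $\Gamma$ by the minimality of $\chi$. Applying it to the
image of the section from Lemma~\ref{conormal}, we obtain a nonzero global section of
$B(\deg\chi)$. The largest slope of $B$ is $-\mu_k$, so $\mu_k\leq\deg\chi\leq k$.

By the choice of $k$ we have $\mu_j\geq\mu-(j-1)$ for $j\leq k$. Therefore
$\mu\leq2k-1\leq2c-1$. In particular $k>\mu/2$, and
$$
\sum_j\mu_j\ \geq\ \int_0^{\mu/2}(\mu-y)\,dy\ =\ \tfrac38\mu^2 .\qedhere
$$
\end{proof}

\subsection{Chern roots}
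The theorem of Barth and Larsen \cite{Lar} states that $\pi_j(\PP^N,Y)=0$ for a submanifold
$Y\subset\PP^N$ and $j\leq2\dim Y-N+1$. In our case,
\begin{equation}\label{larsen}
\pi_j(\PP^{n-1},H)=0\qquad\text{for } j\leq n-2c .
\end{equation}
Since $n-2c>2c$, it follows that $H^{2j}(H,\QQ)=\QQ h^j$ for $j\leq c$. So we may write
$$
c(V)=\prod_{j=1}^c(1+u_jh),\qquad u_j\in\CC .
$$
Note that $\sum u_j=\sum\mu_j$. Set $M=\max|u_j|$. We bound $M$ using Segre classes, and then
apply Schwarzenberger's integrality conditions. In codimension two these tools were combined by
Holme and Schneider \cite{HS}.

\begin{lemma}\label{roots}
We have $M\leq\frac72\mu$. If $d\geq25(c-1)$, then $M\leq\frac54\mu$.
\end{lemma}

\begin{proof}
Put $p=c-1$ and $\delta=\deg H$. Define $\eta_k$ by $\sum\eta_ky^k=\prod(1-u_jy)^{-1}$. We first
show that
\begin{equation}\label{segre}
0\leq\eta_k\leq\binom{k+p}{p}\mu^k\qquad(1\leq k\leq d).
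\end{equation}
The tautological line bundle on $\PP(V|_{H_k})$ is nef, with top self-intersection
$\delta\eta_k$. So $\eta_k\geq0$, and asymptotic Riemann--Roch for nef line bundles gives
$$
h^0(H_k,\Sym^mV)=\delta\eta_k\frac{m^{k+p}}{(k+p)!}+O(m^{k+p-1}).
$$
Let $E=\Sym^mV$. The largest slope of $E|_C$ is $m\mu$, so $H^0(C,E(-j))=0$ for $j>m\mu$.
Moreover $h^0(C,E(-j))\leq h^0(C,E(-j-1))+\delta\rk E$ for all $j$. Restricting to successive
hyperplane sections, we get
$$
h^0(H_k,E)\leq\sum_{j_2,\dots,j_k\geq0}h^0\big(C,E(-j_2-\dots-j_k)\big)
\leq\delta\binom{m+p}{p}\binom{\lfloor m\mu\rfloor+k}{k}.
$$
Letting $m\to\infty$ gives \eqref{segre}.

Suppose that $|u_1|=M$, and let $\nu\geq2$ be an integer with $\nu p\leq d$. Compare the
coefficients of $y^{\nu p}$ in the identity
$$
(1-u_1y)^{-1}=\prod_{j\geq2}(1-u_jy)\cdot\sum_k\eta_ky^k .
$$
Using \eqref{segre}, we obtain
$$
M^{\nu p}\leq\sum_{j=0}^p\binom pjM^j\eta_{\nu p-j}
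\leq\binom{(\nu+1)p}{p}\mu^{(\nu-1)p}(M+\mu)^p .
$$
The last binomial coefficient is at most $K_\nu^p$, where $K_\nu=(\nu+1)^{\nu+1}/\nu^\nu$. If
$\mu=0$, then $M=0$. Otherwise $\lambda=M/\mu$ satisfies
$$
\frac{\lambda^\nu}{1+\lambda}\leq K_\nu ,
$$
and the left hand side increases with $\lambda$. We can always take $\nu=3$. Then
$K_3=\frac{256}{27}<9.5$, while the left hand side exceeds $9.5$ at $\lambda=\frac72$. For
$\nu=25$ we have $K_{25}<26e<71$, while the left hand side exceeds $100$ at $\lambda=\frac54$.
\end{proof}

\begin{prop}\label{integral}
Suppose that there is an integer $q$ with $ce^{\pi M}<4^q$ and $n\geq4c+4q$. Then
$u_1,\dots,u_c$ are nonnegative integers.
\end{prop}

\begin{proof}
Set $m=2q+c$, so that $2m\leq n-2c$. By \eqref{larsen}, a linear inclusion
$\PP^m\subset\PP^{n-1}$ is homotopic to a continuous map $\gamma:\PP^m\to H$. The topological
vector bundle $\gamma^*V(q)$ has Chern character $\sum_je^{(u_j+q)h}$. The topological
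$K$-theory of $\PP^m$ is $\ZZ[y]/(y^{m+1})$, with $\ch(y)=e^h-1$. Hence
$$
T_k:=\sum_{j=1}^c\binom{u_j+q}{k}\in\ZZ\qquad(0\leq k\leq m).
$$

Let $|u|\leq M$. By the product formula for $\sinh$ and the inequality
$(2q+1)\binom{2q}q\geq4^q$,
$$
\left|\binom{u+q}{2q+1}\right|
=\frac{|u|\prod_{l=1}^q|u^2-l^2|}{(2q+1)!}
\leq\frac{(q!)^2}{(2q+1)!}\,M\prod_{l\geq1}\Big(1+\frac{M^2}{l^2}\Big)
\leq4^{-q}e^{\pi M}.
$$
Our assumption implies $M\leq q$. So $|u+q-k|\leq k+1$ for $k\geq q$, and the same bound holds for
$\binom{u+q}{k}$ whenever $k\geq2q+1$. Thus $|T_k|<1$, and so $T_k=0$, for $2q<k\leq m$.

This means that the entire function
$$
\sum_{j=1}^ce^{(u_j+q)z}-\sum_{k=0}^{2q}T_k(e^z-1)^k
$$
vanishes to order at least $m+1$ at $z=0$. It is a linear combination of at most $c+2q+1=m+1$
distinct exponentials. By the Vandermonde determinant, the coefficient of each of them is zero.
So every $u_j$ is an integer. Since $V$ is globally generated, $\prod(y+u_j)$ has nonnegative
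coefficients. It therefore has no positive root, and $u_j\geq0$.
\end{proof}

\section{Recognizing complete intersections}\label{sec:ci}

\subsection{Submanifolds of projective space}
The following criterion goes back to Ran \cite{Ran}, who treated codimension two by means of
multisecant lines. The same induction on the equations, for a Fano manifold with the Hilbert
series of a complete intersection, is used in \cite{Deg}. We include a proof of the version we
need.

\begin{prop}\label{numerical}
Let $Y\subset\PP^N$ be a connected submanifold of codimension $r\geq1$. Suppose that
$c(N_{Y/\PP^N})=\prod_{j=1}^r(1+d_jh)$ in $H^*(Y,\QQ)$, where the $d_j$ are positive integers
with $\sum d_j\leq\dim Y$. Then $Y$ is a complete intersection of degrees $d_1,\dots,d_r$.
\end{prop}

\begin{proof}
The self-intersection formula gives $\deg Y=\prod d_j$. By Riemann--Roch, $Y$ has the Hilbert
polynomial of a smooth complete intersection of degrees $d_j$. Both varieties are Fano, so Kodaira
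vanishing gives
\begin{equation}\label{hilbert}
\sum_{k\geq0}h^0(\cO_Y(k))y^k=\frac{\prod(1-y^{d_j})}{(1-y)^{N+1}} .
\end{equation}

We construct forms $f_j$ of degree $d_j$, vanishing on $Y$, whose differentials are independent at
every point of $Y$. Suppose this is done for all $j$ with $d_j<k$, and let $W$ be the scheme they
define. Each component of $W$ has dimension at least $\dim Y\geq r$, and so meets $Y$. Along $Y$
the scheme $W$ is smooth of the expected dimension. Hence $W$ is an integral complete
intersection. In particular $W=Y$ once all the $f_j$ are found.

The bundle $N'=N_{Y/W}$ has rank $r'\leq r$ and total Chern class $\prod_{d_j\geq k}(1+d_jh)$. By
\eqref{hilbert}, the forms of degree $k$ on $W$ that vanish on $Y$ make up a space of dimension at
least $\#\{j\mid d_j=k\}$. So it is enough to show that, for any nonzero such form $f$, the
section $df\in H^0(Y,N'^*(k))$ has no zeros.

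Suppose that it has one. Then its zero locus has a component $Z_0$ with
\begin{equation}\label{count}
\dim Z_0\geq\dim Y-r\geq\sum_j(d_j-1)\geq\sum_{d_j<k}(d_j-1)+(k-1)r' .
\end{equation}
Choose $v\in W$ with $f(v)\neq0$. For $y\in Y$, let $\ell_y$ be the line $s\mapsto y+sv$. It lies
on $W$ if and only if the coefficients of $s,\dots,s^{d_j-1}$ in $f_j(y+sv)$ vanish for all
$d_j<k$. These are $\sum_{d_j<k}(d_j-1)$ forms of positive degree in $y$. By \eqref{count}, there
is an irreducible subvariety $Z_1\subset Z_0$ of dimension at least $(k-1)r'$ such that
$\ell_y\subset W$ for all $y\in Z_1$.

Let $1\leq a<k$. Suppose that we have an irreducible subvariety $Z_a\subset Z_1$ of dimension at
least $(k-a)r'$ such that, for all $y\in Z_a$, the ideal of $Y$ vanishes on $\ell_y$ to order at
least $a$ at $y$. The formula $(y,s)\mapsto y+sv$ defines a morphism from the total space of
$\cO_{Z_a}(1)$ to $W$. Since $Z_a$ is reduced, it pulls the ideal of $Y$ back into $(s^a)$. Passing
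to $(s^a)/(s^{a+1})=\cO_{Z_a}(-a)$, we get a section of $N'(-a)|_{Z_a}$. It vanishes exactly at
the points where the order is at least $a+1$. The top Chern class of $N'(-a)$ is
$\prod_{d_j\geq k}(d_j-a)h^{r'}$, a positive multiple of $h^{r'}$. So the section has zeros, and
we take for $Z_{a+1}$ a component of its zero locus.

In the end we find a point $y\in Z_k$. Since $df(y)=0$, the germ of $f$ lies in
$\mathfrak m_y\cI_{Y/W}$. So $f|_{\ell_y}$ vanishes to order at least $k+1$ at $y$. As $f$ has
degree $k$, it vanishes on $\ell_y$. This contradicts $f(v)\neq0$.
\end{proof}

\subsection{From the lines to the manifold}
We return to the setting of Section~\ref{sec:lines}. The next proof uses formal functions along
$\Lambda$, in the spirit of Hironaka and Matsumura \cite{HiM} and of Faltings' criterion on split
normal bundles \cite{Fal}. See \cite{IR} and \cite{Li} for other results on Fano manifolds whose
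variety of lines is a complete intersection.

\begin{prop}\label{lifting}
Suppose that $H\subset\PP^{n-1}$ is a complete intersection of degrees $u_1+1,\dots,u_c+1$, with
all $u_j\geq1$. Then $X$ is a complete intersection of the same degrees in
$\PP(1^{n+1},u_1,\dots,u_c)$.
\end{prop}

\begin{proof}
\emph{Step 1. The ring of formal sections.}
By Lemma~\ref{lines}, $\Lambda$ is isomorphic to a complete intersection in $\PP^n$ of dimension
$n-c\geq2$. So $H^1(\Lambda,L^m)=0$ for all $m\in\ZZ$, and
$$
A:=\bigoplus_mH^0(\Lambda,L^m)=\CC[z_0,\dots,z_n]/(f_1,\dots,f_c),\qquad\deg f_j=u_j+1 .
$$
Let $\cI$ be the ideal of $\Lambda$ in $X$. As $\Lambda$ is a local complete intersection,
$\cI/\cI^2$ is locally free and $\cI^k/\cI^{k+1}=\Sym^k(\cI/\cI^2)$. By Lemma~\ref{lines}(3),
$\cI/\cI^2\cong\bigoplus L^{-u_j}$ on $\Lambda^\circ$. This isomorphism extends over $x$, because
$\Lambda$ has depth at least $2$ there.

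Let $\hat X$ be the formal completion of $X$ along $\Lambda$, and set
$\hat R=\bigoplus_{m\geq0}H^0(\hat X,L^m)$. This ring contains $R=R(X,L)$. Filter it by the order
of vanishing along $\Lambda$. By the vanishing of $H^1$, the associated graded ring is the
polynomial ring
$$
A[w_1,\dots,w_c],\qquad\deg w_j=u_j .
$$
Since $u_j\geq1$, the filtration is finite in each degree. Lift the $w_j$ to $\hat R$. Then
$\hat R$ is a domain generated by the $z_j$ and the $w_j$, and the filtration is given by the
powers of the ideal $(w)$. In particular, there are homogeneous relations
$$
F_j=f_j(z)-\sum_kw_kg_{jk}(z,w)\qquad(1\leq j\leq c).
$$
The $w_k$ and the $F_j$ together form a regular sequence in $\CC[z,w]$. So $\CC[z,w]/(F)$ has the
same Hilbert series as $\hat R$, and the two rings are equal. It remains to prove that $R=\hat R$.

\smallskip
\emph{Step 2. Comparison with $X$.}
Let $X'=\Proj\hat R$, an integral variety of dimension $n$, and let $\Lambda'\subset X'$ be
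defined by $w_1=\dots=w_c=0$. Every closed subvariety of $X'$ of dimension at least $c$ meets
$\Lambda'$. Let $X'_0\supset\Lambda'$ be the open set where the $z_j$ do not all vanish. The
inclusion $R\subset\hat R$ defines a morphism $g:X'_0\to X$ with $g^*L=\cO(1)$. It maps
$\Lambda'$ isomorphically onto $\Lambda$.

On the chart $z_j\neq0$, the natural map $\hat R[z_j^{-1}]_0/(w)^k\to\cO_X/\cI^k$ is an
isomorphism for every $k$, because it is one on graded pieces. Hence $g$ induces isomorphisms of
complete local rings at the points of $\Lambda'$, so it is \'etale along $\Lambda'$. It therefore
maps a neighborhood $\cU'$ of $\Lambda'$, in the classical topology, biholomorphically onto a
neighborhood $\cU$ of $\Lambda$.

\smallskip
\emph{Step 3. The morphism $g$ is birational.}
Let $y\in X$ be a general point close to $x$, and let $\Lambda_y$ be the union of the lines
through $y$. It is irreducible of dimension $n-c$. Since the family of all lines is proper,
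$\Lambda_y\subset\cU$. Hence $\Lambda'_y=\cU'\cap g^{-1}(\Lambda_y)$ is a compact analytic set,
and so it is Zariski closed in $X'$.

Let $y'$ be any point of $g^{-1}(y)$. As $y$ is general, $g$ is \'etale at $y'$. So
$g^{-1}(\Lambda_y)$ has a component $\Theta$ through $y'$ of dimension $n-c\geq c$. The closure of
$\Theta$ meets $\Lambda'$. Thus $\Theta\cap\cU'$ is a nonempty open subset of $\Theta$ contained in
$\Lambda'_y$, and this forces $\Theta\subset\Lambda'_y$. So $y'\in\cU'$. As $g$ is injective on
$\cU'$, the fiber $g^{-1}(y)$ is a single point.

\smallskip
It follows that $g$ restricts to an open immersion on its \'etale locus. The image contains
$\Lambda$. Since $X$ has Picard number one, every prime divisor meets $\Lambda$, so the complement
of the image has codimension at least $2$. Every element of $\hat R_m$ therefore defines a section
of $L^m$ on $X$. This shows that $\hat R=R$.
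\end{proof}

\section{2-Fano manifolds with high index}\label{sec:proofs}

All the results of the introduction follow from the next statement.

\begin{thm}\label{general}
Let $X$ be a Fano manifold of dimension $n\geq3$ and coindex $c$, with globally generated
fundamental divisor $L$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $n\geq28c$, and $\ch_2(X)+\frac t2L^2$ is nef for some $t\leq\frac34n$;
\item[(b)] $i_X\geq\frac34n+10\sqrt n$, and $\ch_2(X)$ is nef.
\end{itemize}
Then $X$ is a complete intersection of degrees $u_1+1,\dots,u_c+1$ in
$\PP(1^{n+1},u_1,\dots,u_c)$, for some positive integers $u_j$.
\end{thm}

\begin{proof}
If $c\leq1$, then $X$ is $\PP^n$ or a quadric by \cite{KO}, and the statement holds. So let
$c\geq2$. In both cases $n\geq4c+4$, and Sections~\ref{sec:lines} to~\ref{sec:ci} apply. In case
(b) we set $t=0$. We first check the hypothesis of Proposition~\ref{integral}.

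In case (a) take $q=6c$, so that $n\geq4c+4q$. Since $d\geq25(c-1)$, Lemma~\ref{roots} and
Proposition~\ref{slopes} give $M\leq\frac54(2c-1)<\frac52c$. As $e^{5\pi/2}<2600<\frac23\cdot4^6$,
we get
$$
ce^{\pi M}4^{-q}<c\big(\tfrac23\big)^c<1 .
$$

In case (b) take $q=\lfloor10\sqrt n\rfloor-1$. Then $n-4c=4i_X-3n-4\geq4q$. Note that $n>1600$,
because $i_X<n$. By Lemma~\ref{degree}, $\sum\mu_j\leq\frac n2$. So Proposition~\ref{slopes} gives
$\mu^2\leq\frac43n$, and Lemma~\ref{roots} gives
$$
\pi M\leq\tfrac{7\pi}{\sqrt3}\sqrt n<12.7\sqrt n .
$$
Moreover $\log c\leq\log\frac n4\leq\frac1e\sqrt n$. Hence
$$
\log c+\pi M<13.1\sqrt n<(10\sqrt n-2)\log4<q\log4 .
$$

So in both cases the Chern roots $u_j$ of $V$ are nonnegative integers. In both cases we also have
$t\leq n-3c-3=d-2c-2$. By Lemma~\ref{degree},
$$
\sum(u_j+1)\leq c+\tfrac12(d+2+t)\leq d .
$$
Proposition~\ref{numerical} now shows that $H$ is a complete intersection of degrees $u_j+1$.
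Since $H$ is nondegenerate, all $u_j\geq1$. We conclude by Proposition~\ref{lifting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality $i_X\geq\frac{27}{28}n+1$ is equivalent to $n\geq28c$. So if $X$ is weakly 2-Fano,
it has the stated presentation by Theorem~\ref{general}. For a manifold with such a presentation,
\eqref{ch2wci} shows that it is 2-Fano (respectively weakly 2-Fano) exactly when $\sum(2u_j+1)$ is
at most $n$ (respectively $n+1$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basepoints}]
Choose general sections $g_1,\dots,g_b$ of $L^m$. Their divisors are smooth with normal crossings,
and they have no common point on $\Bs|L|$. Let $(\tilde X,\tilde L)$ be the cover from
\ref{covers}. The sections $w_j$ and the pullbacks of the sections of $L$ generate $\tilde L$.

Put $\tilde c=c+b(m-1)$. By \eqref{chcover}, $-K_{\tilde X}=(n+1-\tilde c)\tilde L$. This
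coefficient exceeds $\frac{n+1}2$, so $\tilde L$ is the fundamental divisor of $\tilde X$. Again by
\eqref{chcover}, $\ch_2(\tilde X)+\frac t2\tilde L^2$ is nef for $t=b(m^2-1)\leq\frac34n$. By
Theorem~\ref{general}(a), $R(\tilde X,\tilde L)$ is a complete intersection ring.

The rings $R(\tilde X,\tilde L)$ and $R(X,L)$ are both quotients of $R(X,L)[w_1,\dots,w_b]$ by
homogeneous regular sequences. A ring is a complete intersection at a maximal ideal if and only if
its quotient by a regular sequence in that ideal is \cite[Theorem~2.3.4]{BH}. Applying this at the
irrelevant ideal, we see that $R(X,L)$ is a complete intersection.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{n-3}]
In view of \eqref{ch2wci}, it is enough to show that $X$ is a weighted complete intersection when
it is 2-Fano. If $i_X\geq n-2$, this is the main theorem of \cite{AC13}. Let $i_X=n-3$. Liu
\cite{Liu} proves that $h^0(X,L)\geq n-2$ and that $L^7$ is globally generated. By
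\cite[Theorem~1.1]{Flo} and Liu's nonvanishing, $n-3$ general members of $|L|$ cut out an integral
threefold $Y$, through a ladder of varieties with canonical singularities. At each step of the
ladder the sections of $L$ restrict surjectively, and $h^0(L)$ drops by one. So some section of $L$
does not vanish on $Y$, and $\dim\Bs|L|\leq2$. Now Theorem~\ref{basepoints} applies with $c=4$,
$b=3$ and $m=7$, since $28\cdot22=616$ and $4\cdot3\cdot49\leq3\cdot616$.
\end{proof}

\begin{thebibliography}{ABC+22}

\bibitem[ABC+22]{ABC} C. Araujo, R. Beheshti, A.-M. Castravet, K. Jabbusch, S. Makarova,
E. Mazzon, L. Taylor and N. Viswanathan, \emph{Higher Fano manifolds}, arXiv:2110.02339.

\bibitem[AC12]{AC12} C. Araujo and A.-M. Castravet, \emph{Polarized minimal families of rational
curves and higher Fano manifolds}, Amer. J. Math. \textbf{134} (2012), 87--107.

\bibitem[AC13]{AC13} C. Araujo and A.-M. Castravet, \emph{Classification of 2-Fano manifolds with
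high index}, arXiv:1206.1357.

\bibitem[BC83]{BC} E. Ballico and L. Chiantini, \emph{On smooth subcanonical varieties of
codimension $2$ in $\PP^n$, $n\geq4$}, Ann. Mat. Pura Appl. \textbf{135} (1983), 99--117.

\bibitem[BEL91]{BEL} A. Bertram, L. Ein and R. Lazarsfeld, \emph{Vanishing theorems, a theorem of
Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. \textbf{4} (1991),
587--602.

\bibitem[BH98]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition,
Cambridge University Press, 1998.

\bibitem[Deg26]{Deg} \emph{On projective varieties of degree less than their dimension}, preprint,
arXiv:2612.15357 (2026).

\bibitem[Fal81]{Fal} G. Faltings, \emph{Ein Kriterium f\"ur vollst\"andige Durchschnitte},
Invent. Math. \textbf{62} (1981), 393--401.

\bibitem[Flo13]{Flo} E. Floris, \emph{Fundamental divisors on Fano varieties of index $n-3$},
Geom. Dedicata \textbf{162} (2013), 1--7.

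\bibitem[HM68]{HiM} H. Hironaka and H. Matsumura, \emph{Formal functions and formal embeddings},
J. Math. Soc. Japan \textbf{20} (1968), 52--82.

\bibitem[HS85]{HS} A. Holme and M. Schneider, \emph{A computer aided approach to codimension $2$
subvarieties of $\PP_n$, $n\geq6$}, J. Reine Angew. Math. \textbf{357} (1985), 205--220.

\bibitem[Hwa01]{Hwa} J.-M. Hwang, \emph{Geometry of minimal rational curves on Fano manifolds},
ICTP Lect. Notes \textbf{6} (2001), 335--393.

\bibitem[HK13]{HK} J.-M. Hwang and H. Kim, \emph{Varieties of minimal rational tangents on double
covers of projective space}, Math. Z. \textbf{275} (2013), 109--125.

\bibitem[IR13]{IR} P. Ionescu and F. Russo, \emph{Manifolds covered by lines and the Hartshorne
conjecture for quadratic manifolds}, Amer. J. Math. \textbf{135} (2013), 349--360.

\bibitem[KO73]{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective
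spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[Kol96]{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lar73]{Lar} M. E. Larsen, \emph{On the topology of complex projective manifolds},
Invent. Math. \textbf{19} (1973), 251--260.

\bibitem[Li26]{Li} C. Li, \emph{Fano manifolds with complete intersection type VMRT}, preprint,
arXiv:2606.14236 (2026).

\bibitem[Liu19]{Liu} J. Liu, \emph{Second Chern class of Fano manifolds and anti-canonical
geometry}, arXiv:1710.04116.

\bibitem[Nit91]{Nit} N. Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London
Math. Soc. \textbf{62} (1991), 275--300.

\bibitem[Ran83]{Ran} Z. Ran, \emph{On projective varieties of codimension $2$}, Invent. Math.
\textbf{73} (1983), 333--336.

\bibitem[dJS06]{dJS} A. J. de Jong and J. Starr, \emph{A note on Fano manifolds whose second Chern
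character is positive}, arXiv:math/0602644.

\bibitem[Wi\'s90]{Wis} J. A. Wi\'sniewski, \emph{On a conjecture of Mukai}, Manuscripta Math.
\textbf{68} (1990), 135--141.

\end{thebibliography}
\end{document}
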